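\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage[margin=1in]{geometry}

\def\T{{\mathrm{\scriptscriptstyle T}}}
\def\Ep{\mathrm{E}}
\def\M{\mathcal{M}}
\def\NN{\mathcal{N}}
\def\FF{\mathcal{F}}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{\bf DIVERGENCE OF THE STOCHASTIC EM ALGORITHM\\ FOR QUANTILE REGRESSION WITH PANEL DATA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantile regression models with latent individual effects are often fitted by a stochastic EM algorithm that alternates between drawing the effects from their posterior distribution and running quantile regressions. The second step does not maximize a likelihood, so the usual convergence theory does not apply. We show that the algorithm need not converge to the true parameter, even locally, in a correctly specified and identified model with nonsingular Fisher information. Started at the true value, the iterates can leave a fixed neighborhood of it in $O(\log N)$ steps with probability tending to one, where $N$ is the number of individuals. With normal errors this happens for every number of periods $T\ge2$, for every grid of quantile levels, and under arbitrarily weak heteroskedasticity. For any other regular error law it happens in long enough panels. We also give a spectral criterion that separates convergence from divergence, and a modification of the regression step that restores local convergence in location-scale models.
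\end{abstract}

\noindent{\it Keywords:} Correlated random effects, integrated check loss, latent variables, missing information, unstable fixed point.

\section{INTRODUCTION}

Quantile regression \citep{kb} describes a conditional distribution through a family of convex minimization problems. When one of the variables is latent, these problems cannot be solved directly. A natural response is to impute the latent variable from the current fit, run the regressions on the completed data, and repeat.

\citet{wc} introduced an iteration of this kind for a covariate measured with error. \citet{ab} developed a simulation-based version for short panels with individual effects, and \citet{abb} used it to estimate nonlinear models of earnings and consumption. \citet{wei} proposed accelerating it by parameter expansion. The method is usually called a stochastic EM algorithm, with quantile regression in place of the M-step.

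The convergence of ordinary EM rests on the likelihood. Each iteration increases it, and the Jacobian of the iteration at a regular maximum has eigenvalues in $[0,1)$, which are fractions of missing information \citep{dlr,wu}. \citet{nielsen} showed that the iterates of likelihood-based stochastic EM behave in large samples like a stable autoregression with this Jacobian. \citet{ab} adapted that analysis to their algorithm. The resulting distribution theory is meaningful only if the autoregression is still stable.

Stability is not automatic once the M-step solves other estimating equations, as in \citet{aj} and \citet{er}. The general theories of \citet{ppr} and \citet{ds} assume a contraction property, and \citet{psd} showed that such a property can fail for an iterative estimator of dynamic games. For the quantile regression algorithm we know of neither a proof of stability nor a counterexample. The question is whether correct specification and identification are enough for convergence from a good starting value.

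In this paper we prove that they are not. The counterexamples have an additive individual effect, strictly exogenous bounded covariates, and independent location-scale errors. The true parameter is a fixed point of the iteration, but the Jacobian has a real eigenvalue larger than one. For normal errors we obtain this eigenvalue in closed form. It does not depend on the quantile levels, on the basis used for the coefficient functions, or on the number of imputations. We then prove that the sample iterates escape even if they start at the truth, and that no stationary distribution of the algorithm is concentrated within $O(N^{-1/2})$ of the truth.

The cause is that imputation and quantile regression weight the periods differently. We show that weighting the regressions by the inverse of the fitted scale, and pooling the levels of a fine grid efficiently, gives local convergence in every design satisfying our assumptions. No other weight function of the scale has this property.

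Sections \ref{sec:model} and \ref{sec:alg} define the model and the algorithm. Section \ref{sec:local} gives the spectral criterion, Section \ref{sec:div} the counterexamples, and Section \ref{sec:fix} the modified algorithm. The proofs are in Appendices A--C.

\section{THE MODEL}\label{sec:model}

\subsection{Outcomes and individual effects}

We observe outcomes $Y_{it}$ and covariates $W_i=(x_{i1},\ldots,x_{iT},z_i)$ for $i=1,\ldots,N$ and $t=1,\ldots,T$. The number of periods is fixed as $N\to\infty$. The model is
\begin{equation}\label{model}
Y_{it}=x_{it}^\T\beta(U_{it})+\alpha_i,\qquad \alpha_i=z_i^\T\gamma(U_{i0}),
\end{equation}
where $U_{i0},\ldots,U_{iT}$ are independent $U(0,1)$ variables, independent of $W_i$, and $x_{it}^\T\beta(\cdot)$ and $z_i^\T\gamma(\cdot)$ are nondecreasing. The first entries of $x_{it}$ and $z_i$ equal one. This is the additive case of the correlated random-effects model of \citet{ab}. As in \citet{fbf}, both coefficient functions are linear combinations of known functions $b(u)=(b_1(u),\ldots,b_K(u))^\T$, with $b_1=1$:
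\[
\begin{pmatrix}\beta(u)\\ \gamma(u)\end{pmatrix}=\theta\, b(u).
\]

It is convenient to treat the individual effect as period $0$. Dropping the index $i$, put
\[
\xi_0=\begin{pmatrix}0\\ z\end{pmatrix},\quad r_0=\alpha,\qquad
\xi_t=\begin{pmatrix}x_t\\ 0\end{pmatrix},\quad r_t=Y_t-\alpha\quad(t\ge1).
\]
Then $r_t=\xi_t^\T\theta b(U_t)$ for $t=0,\ldots,T$. We write $O=(Y_1,\ldots,Y_T,W)$ for the observed data and $p_\theta(\alpha\mid O)$ for the posterior density of the effect.

Let $\Delta_*$ be the change in $\theta$ that adds one to the intercept of $\beta$ and subtracts one from the intercept of $\gamma$. It does not affect the law of $O$. We therefore restrict $\theta$ to the linear space $\Theta$ in which the intercept of $\gamma$ has zero coefficient on $b_1$. The projection onto $\Theta$ along $\Delta_*$ is denoted by $R$.

\subsection{The true parameter}

We study the algorithm near a true parameter of location-scale form. Let $f$ be a density with quantile function $Q$, and write
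\[
b(u)=B(Q(u)),\qquad B(e)=(1,e,B_3(e),\ldots,B_K(e))^\T,\qquad \theta^0=(\mu,\lambda,0,\ldots,0),
\]
where $K\ge2$ and $\mu$ and $\lambda$ are columns. Under $\theta^0$,
\begin{equation}\label{truth}
r_t=\xi_t^\T\mu+\sigma_te_t,\qquad \sigma_t=\xi_t^\T\lambda,
\end{equation}
and the errors $e_t=Q(U_t)$ are independent with density $f$. The algorithm does not impose \eqref{truth}. It updates all the free entries of $\theta$.

\section{THE ALGORITHM}\label{sec:alg}

Let $\rho_u(y)=y(u-I(y\le0))$ be the check function. The regression step is specified by a finite measure $\omega$ on $(0,1)$, a vector $a(u)$ of $L$ functions, and a $K\times L$ matrix $\Gamma$ such that $b=\Gamma a$ holds $\omega$-almost everywhere. It also involves an $L\times K$ matrix $\Lambda(\theta)$ with $\Gamma\Lambda(\theta)=I_K$, and positive weights $h_t(W,\theta)$. Fix a number of draws $M\ge1$. One iteration from $\theta^{(j)}$ is as follows.
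\begin{itemize}
\item \textit{E-step.} For each $i$, make $M$ independent draws from $p_{\theta^{(j)}}(\cdot\mid O_i)$, and form the corresponding values $r_{it}^{(m)}$, $t=0,\ldots,T$, $m=1,\ldots,M$.
\item \textit{M-step.} Find a minimizer $\hat\vartheta$ of
\begin{equation}\label{loss}
\frac1{NM}\sum_{i=1}^N\sum_{m=1}^M\sum_{t=0}^T h_t(W_i,\theta^{(j)})\int\rho_u\bigl(r_{it}^{(m)}-\xi_{it}^\T\vartheta a(u)\bigr)\,\omega(du),
\end{equation}
and set $\theta^{(j+1)}=R[\hat\vartheta\Lambda(\theta^{(j)})]$.
\end{itemize}
The objective \eqref{loss} separates into a regression of $Y_{it}-\alpha_i$ on $x_{it}$ and a regression of $\alpha_i$ on $z_i$. The \textit{standard algorithm} has $h_t=1$. It has two main forms.

In the first, $\omega$ is counting measure on a grid $u_1<\cdots<u_L$, the vector $a(u_l)$ is the $l$th unit vector, and $\Gamma=[b(u_1),\ldots,b(u_L)]$. The M-step then consists of ordinary quantile regressions at each level. With $L=K$ and $\Lambda=\Gamma^{-1}$ the fitted coefficients are interpolated, as in \citet{wc} and \citet{ab}. In the second form, $\omega$ is Lebesgue measure, $a=b$ and $\Gamma=\Lambda=I_K$. The M-step then minimizes the integrated check loss of \citet{fb}, applied to both levels as in \citet{fbf}.

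The \textit{population map} $\M$ is defined in the same way, with \eqref{loss} replaced by its expectation. In that expectation $O$ has its true law and $\alpha$ is drawn from $p_\theta(\cdot\mid O)$.

\section{LOCAL BEHAVIOR OF THE ITERATES}\label{sec:local}

We work under the following conditions.

\begin{assumption}\label{ass}
(i) The individuals are independent and identically distributed, $T\ge2$, and \eqref{model} and \eqref{truth} hold with $\theta^0\in\Theta$.
(ii) $W$ is bounded and $\sigma_0,\ldots,\sigma_T$ are bounded below by a positive constant. The matrices $\Ep(zz^\T)$ and $\Ep\sum_{t=2}^T(\tilde x_t-\tilde x_1)(\tilde x_t-\tilde x_1)^\T$ are nonsingular, where $x_t=(1,\tilde x_t^\T)^\T$.
(iii) The density $f$ is positive, bounded and continuous, and it is continuously differentiable outside a finite set. For some $\epsilon>0$, $\int\exp(\epsilon|e|)f(e)\,de<\infty$. With $V=1+\log(\sup f/f)$, the function $(1+|e|)|V'(e)|/V(e)$ is bounded.
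(iv) The components of $B$ are continuous and linearly independent. Outside a finite set they are twice continuously differentiable, with $B'(e)$ and $(1+|e|)B''(e)$ bounded.
(v) The matrix $\int aa^\T d\omega$ is finite and nonsingular. Near $\theta^0$, and uniformly in $W$, the weights are bounded away from zero, and $h_t$, $\Lambda$ and their first two derivatives in $\theta$ are bounded.
\end{assumption}

Condition (ii) contains the usual requirement of within-individual variation. Condition (iii) holds for the normal, logistic and Laplace laws, and condition (iv) allows linear splines. In particular, one can take $f(e)\propto\exp\{-(|e|-1)_+\}$ and let $B$ span the linear splines with knots at $-1$, at $1$, and at any points in between. The coefficient functions are then piecewise linear in $u$, with tails that are linear in $\log u$ and $\log(1-u)$. This is the parametrization of \citet{ab}, except that our tail coefficients may depend on the covariates and are also updated by quantile regression.

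Let $P$ denote conditional expectation given $O$ under $\theta^0$. The complete-data score in a direction $\Delta$ is
\[
s_\Delta=\sum_{t=0}^T\frac{\xi_t^\T\Delta\,k(e_t)}{\sigma_t},\qquad k=-\frac{(Bf)'}{f},
\]
and the observed-data score is $Ps_\Delta$. With $h_t$ and $\Lambda$ evaluated at $\theta^0$, define
\begin{gather*}
A=\Ep\sum_{t=0}^T\frac{h_t\xi_t\xi_t^\T}{\sigma_t},\qquad H=\int a(u)a(u)^\T f(Q(u))\,\omega(du),\\
\chi(e)=\Lambda^\T H^{-1}\int\{u-I(e\le Q(u))\}a(u)\,\omega(du),\qquad
\psi=A^{-1}\sum_{t=0}^Th_t\xi_t\chi(e_t)^\T.
\end{gather*}
The matrix $\psi$ is the influence function of the M-step with complete data. Finally, define a linear map $J$ on $\Theta$ by
\begin{equation}\label{J}
J\Delta=R\,\Ep[\psi(s_\Delta-Ps_\Delta)]=\Ep[R(\psi-P\psi)\,s_\Delta],
\end{equation}
and let $\varrho(J)$ be its spectral radius. Matrices are treated as vectors when we take norms and variances.

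\begin{theorem}\label{thm:local}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[(i)] The parameter $\theta^0$ is identified in $\Theta$, and the Fisher information is nonsingular: $\Ep(Ps_\Delta)^2>0$ for all nonzero $\Delta\in\Theta$.
\item[(ii)] The map $\M$ is well defined near $\theta^0$, $\M(\theta^0)=\theta^0$, and
\[
\M(\theta)-\M(\theta')=J(\theta-\theta')+o(|\theta-\theta'|)\quad\text{as }\theta,\theta'\to\theta^0.
\]
\item[(iii)] If $\varrho(J)<1$, there are a neighborhood $\NN$ of $\theta^0$ and a constant $C_0$ with the following properties. The iterates of $\M$ converge geometrically to $\theta^0$ from every point of $\NN$. If $\theta^{(0)}\in\NN$ and $C_0\log N\le j_N=o(N)$, then
\[
\sqrt N(\theta^{(j_N)}-\theta^0)\to_d(I-J)^{-1}\eta+\sum_{l\ge0}J^l\nu_l .
\]
Here $\eta,\nu_0,\nu_1,\ldots$ are independent centered normal variables, with $\var(\eta)=\var(RP\psi)$ and $\var(\nu_l)=M^{-1}\var(R(\psi-P\psi))$.
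\item[(iv)] If $\varrho(J)>1$, there are a neighborhood $\NN$ of $\theta^0$ and a constant $C_0$ with the following properties. The iterates of $\M$ leave $\NN$ from Lebesgue-almost every point of $\NN$. If $\theta^{(0)}=\theta^0+O_P(N^{-1/2})$, then
\[
\Pr\bigl(\theta^{(j)}\notin\NN\text{ for some }j\le C_0\log N\bigr)\to1 .
\]
However the algorithm is defined outside $\NN$, it has no sequence of stationary distributions, given the data, under which $\theta^{(j)}=\theta^0+O_P(N^{-1/2})$.
\end{itemize}
\end{theorem}

The starting values may depend on the data. Part (iv) therefore covers an algorithm started at an efficient estimator, as well as one started at $\theta^0$. The limit in part (iii) has the form found by \citet{nielsen} and \citet{ab}; here it is obtained without assuming that the chain is ergodic.

If $\psi$ were the influence function of complete-data maximum likelihood, \eqref{J} would be the missing-information matrix of \citet{dlr}, and part (i) would imply $\varrho(J)<1$. The next section shows that this implication fails for quantile regression.

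\section{DESIGNS IN WHICH THE ALGORITHM DIVERGES}\label{sec:div}

Fix positive numbers $\sigma_0,\sigma_1,\ldots,\sigma_T$ and real numbers $c_1,\ldots,c_T$. Let $S_i=\pm1$ with equal probabilities, and take
\begin{equation}\label{design}
x_{it}=(1,\sigma_t,S_ic_t)^\T,\qquad z_i=(1,S_i)^\T .
\end{equation}
The scale of the error in period $t$ is the second regressor, the scale of the individual effect is $\sigma_0$, and $\mu$ is arbitrary subject to $\theta^0\in\Theta$. Assumption \ref{ass}(ii) holds as soon as neither $(\sigma_1,\ldots,\sigma_T)$ nor $(c_1,\ldots,c_T)$ is constant. We write $\Ep_\pi$ and $\cov_\pi$ for means and covariances over $t=1,\ldots,T$ with probabilities proportional to $\sigma_t^{-2}$.

\begin{theorem}\label{thm:div}
Consider the design \eqref{design}, with any density, basis and M-step satisfying Assumption \ref{ass}(iii)--(v).
\begin{itemize}
\item[(i)] Let $f$ be standard normal, let $h_t=h(\sigma_t)$ at $\theta^0$, and put $g_t=\sigma_th(\sigma_t)$. Then $J$ has the eigenvalue
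\begin{equation}\label{eig}
\varrho_*=1-\frac{\sum_{t=1}^T\sigma_t^{-2}}{\sum_{t=0}^T\sigma_t^{-2}}\cdot\frac{\cov_\pi(c_t,g_tc_t)}{\Ep_\pi(g_tc_t^2)} .
\end{equation}
If $g_1,\ldots,g_T$ are not all equal and $c_t=g_t^{-p}$ with $0<p<1$, then Assumption \ref{ass} holds and $\varrho_*>1$. For the standard algorithm, this covers every $T\ge2$, every $\sigma_0>0$, and all $\sigma_1,\ldots,\sigma_T$ that are not all equal.
\item[(ii)] Let $f$ be arbitrary and $h_t=1$, and keep $B$, $\omega$, $a$ and $\Lambda(\theta^0)$ fixed as $T$ varies. Put $n=T-1$ and
\[
\sigma_0=\sigma_1=c_1=1,\qquad \sigma_t=n^{2/3},\quad c_t=n^{-1/6}\quad(t\ge2).
\]
For all large $T$, Assumption \ref{ass} holds and $J$ has a real eigenvalue equal to $(1/4+o(1))\,T^{1/6}$.
\end{itemize}
\end{theorem}

In both cases Theorem \ref{thm:local}(i) and (iv) apply. The model is correctly specified and identified, and yet the iterates move away from the truth. A finer grid, a richer basis or a larger $M$ leaves \eqref{eig} unchanged. Damping does not remove the unstable direction either: replacing $\M(\theta)$ by $\theta+\tau\{\M(\theta)-\theta\}$ with $\tau>0$ gives the eigenvalue $1+\tau(\varrho_*-1)>1$.

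To see the mechanism, take the standard algorithm with normal errors, and suppose that the coefficient of $S_ic_t$ is slightly wrong. The E-step passes the misfit to $\alpha_i$ by averaging over periods with weights $\sigma_t^{-2}$. The M-step passes it back by a regression that, to first order, has weights $\sigma_t^{-1}$. Each step is an orthogonal projection, but the two inner products differ, and their product can enlarge the error. By \eqref{eig}, it does so when $c_t>0$ falls as $\sigma_t$ rises while $\sigma_tc_t$ still rises.

For example, let $\sigma_0=2$, $\sigma_1=1$, $\sigma_t=4$ for $t\ge2$, and $c_t=\sigma_t^{-1/2}$. With $T=2$ we get $\varrho_*=365/357$, so a small error doubles in about $31$ iterations. With $T=9$ we get $\varrho_*=23/21$, and it doubles in about $8$ iterations.

The symmetry of \eqref{design} only simplifies the calculation. The map $J$ is built from expectations of bounded functions of $W$. Hence $\varrho(J)>1$ persists under small total variation perturbations of the law of $W$ that respect the bounds in Assumption \ref{ass}. Note also that $c_t=1/g_t$ gives $\varrho_*=1$. In that design the equation $\M(\theta)=\theta$ has a singular Jacobian at the truth, although the Fisher information is nonsingular.

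\section{A CONVERGENT MODIFICATION}\label{sec:fix}

By Theorem \ref{thm:div}(i), a weight function $h(\sigma)$ can be stable in all designs only if $\sigma h(\sigma)$ is constant. Weights proportional to $1/\sigma$ are a familiar way to gain efficiency with complete data \citep{kz}. Here they are needed for convergence. We use the inverse of the fitted interquartile range,
\begin{equation}\label{weights}
h_t(W,\theta)=\bigl[\xi_t^\T\theta\{b(3/4)-b(1/4)\}\bigr]^{-1}.
\end{equation}
The weighted regressions are run separately at the levels $u_l=l/(L+1)$, $l=1,\ldots,L$. Their coefficients are pooled by generalized least squares, as in the classical theory of estimation from sample quantiles \citep{ogawa}:
\begin{equation}\label{pool}
\Lambda(\theta)=\Sigma^{-1}\Gamma^\T(\Gamma\Sigma^{-1}\Gamma^\T)^{-1},\qquad
\Sigma_{lm}=\{\min(u_l,u_m)-u_lu_m\}\,\{\bar\xi^\T\theta b'(u_l)\}\{\bar\xi^\T\theta b'(u_m)\}.
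\end{equation}
Here $b'$ is the right derivative and $\bar\xi$ is a fixed point in the support of $\xi_1$.

\begin{theorem}\label{thm:fix}
Suppose that Assumption \ref{ass}(i)--(iv) holds, and use \eqref{weights} and \eqref{pool}. For all large $L$, Assumption \ref{ass}(v) holds and $\varrho(J)<1$. As $L\to\infty$, $J$ converges to the Jacobian of the likelihood-based EM iteration.
\end{theorem}

Theorem \ref{thm:local}(iii) therefore applies to the modified algorithm. Its M-step still consists of separate convex quantile regressions followed by a linear combination of the results.

\section{CONCLUSIONS}

Correct specification, identification and a good starting value do not guarantee that the stochastic EM algorithm for panel quantile regression converges to the true parameter. At a location-scale truth, local convergence is decided by the spectral radius of \eqref{J}, apart from the boundary case $\varrho(J)=1$. Heteroskedasticity of any size can push this radius above one, and the radius can be arbitrarily large. Inverse-scale weights combined with efficient pooling of the levels bring it below one.

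Our results are local. They do not say where the iterates go after they leave the neighborhood of the truth, or whether they return. The counterexamples are for additive effects, which is enough to rule out a general convergence theorem. The positive result in Theorem \ref{thm:fix} uses the location-scale form of the true parameter, and we do not claim it for general coefficient functions or for effects that enter nonadditively.

\section*{Appendix A - Proof of Theorem \ref{thm:local}}

Throughout, $C$ denotes a constant that may change from line to line. We call the exceptional points in Assumption \ref{ass}(iii)--(iv) \textit{knots}. A map is \textit{strictly differentiable} at a point if it has a two-point expansion there of the form in Theorem \ref{thm:local}(ii).

The exponential moment and the Cauchy--Schwarz inequality give $\int f^{1/2}<\infty$, that is, $\Ep\exp\{V(e)/2\}<\infty$. Since $k=BV'-B'$, we have $|k|\le CV$, so $k(e)$ has moments of all orders. Integrating $kf=-(Bf)'$ gives $\Ep k(e)=0$ and
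\[
\Ep\bigl[\{u-I(e\le Q(u))\}k(e)\bigr]=f(Q(u))\,b(u).
\]
Since $b=\Gamma a$ and $\Gamma\Lambda=I_K$, it follows that
\begin{equation}\label{chik}
\Ep\chi(e)=0,\qquad \Ep[\chi(e)k(e)^\T]=\Lambda^\T H^{-1}H\Gamma^\T=I_K .
\end{equation}
The proof has six parts.

\paragraph{Part 1: Identification.}
We use the argument behind the lemma of \citet{kot}. Suppose that smooth functions $G_0,\ldots,G_T$ vanish at zero and satisfy, near the origin,
\begin{equation}\label{pex}
G_0(\tau_1+\cdots+\tau_T)+\sum_{t=1}^TG_t(\tau_t)=0 .
\end{equation}
Differentiating in $\tau_1$ and $\tau_2$ gives $G_0''=0$. Hence, for some $m$, $G_0(\tau)=-\mathrm im\tau$ and $G_t(\tau)=\mathrm im\tau$ for $t\ge1$.

Condition on $W$, and let $\varphi_{t,\theta}$ be the characteristic function of $r_t$ under $\theta$. It is analytic on the real line, because $B$ grows at most linearly. If $\theta$ and $\theta^0$ give the same law of $O$, then \eqref{pex} holds with $G_t=\log(\varphi_{t,\theta}/\varphi_{t,\theta^0})$. By analyticity, the law of each $r_t$ under $\theta$ is a shift of its law under $\theta^0$. Comparing quantile functions, $\Delta=\theta-\theta^0$ satisfies
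\begin{equation}\label{shift}
\xi_0^\T\Delta B\equiv-m(W),\qquad \xi_t^\T\Delta B\equiv m(W)\quad(t\ge1).
\end{equation}

Suppose instead that $Ps_\Delta=0$. Then $\Ep[s_\Delta\exp(\mathrm i\sum_t\tau_tY_t)\mid W]=0$. After integration by parts, this is \eqref{pex} with
\[
G_t(\tau)=\mathrm i\tau\,\Ep[\xi_t^\T\Delta B(e_t)\exp(\mathrm i\tau r_t)\mid W]/\varphi_{t,\theta^0}(\tau).
\]
Analyticity and uniqueness of Fourier transforms again give \eqref{shift}.

Take differences over $t\ge1$ in \eqref{shift}. By Assumption \ref{ass}(ii) and the linear independence of the components of $B$, the rows of $\Delta$ that multiply $\tilde x_t$ vanish. Thus $m$ is constant, and nonsingularity of $\Ep(zz^\T)$ gives $\Delta=m\Delta_*$. If $\Delta\in\Theta$, then $\Delta=0$. This proves (i).

\paragraph{Part 2: Smoothness of the posterior.}
Write $p_\theta=p_\theta(\cdot\mid O)$ and $p_0=p_{\theta^0}$, and let $\|\cdot\|_1$ be the norm of $L^1(d\alpha)$. For fixed $O$ we regard $e_t=(r_t-\xi_t^\T\mu)/\sigma_t$ as a function of $\alpha$. Put
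\[
\bar V=\sum_{t=0}^TV(e_t),\qquad Z=P\exp(\bar V/8).
\]
Then $Z\ge1$, and $\Ep Z^4<\infty$ by Jensen's inequality.

\begin{lemma}\label{lem:post}
Let $\delta$ be small, let $\theta$ and $\theta'$ lie within $\delta$ of $\theta^0$, and put $\Delta=\theta-\theta'$. For almost every $O$:
\begin{itemize}
\item[(a)] $p_\theta\le CZ^2$, and $p_\theta$ converges to the continuous function $p_0$ locally uniformly as $\theta\to\theta^0$;
\item[(b)] $\|p_\theta-p_{\theta'}\|_1\le CZ^2|\Delta|$;
\item[(c)] $\|p_\theta-p_{\theta'}-p_0(s_\Delta-Ps_\Delta)\|_1\le\epsilon_\delta(O)|\Delta|$, where $\epsilon_\delta(O)\to0$ as $\delta\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $v\in\mathbb R^K$, the variable $e+v^\T B(e)$ has density
\[
f_v(y)=\frac{f(e)}{1+v^\T B'(e)},\qquad\text{where }y=e+v^\T B(e).
\]
Here $|e-y|\le C|v|(1+|y|)$. Since $|(\log V)'(e)|\le C/(1+|e|)$, we have $V\le CV(y)$ between $e$ and $y$. Therefore
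\begin{equation}\label{ratio}
|\log f_v(y)-\log f(y)|\le C|v|V(y).
\end{equation}
When $e$ is not a knot, $\partial e/\partial v=-B(e)/\{1+v^\T B'(e)\}$. The chain rule shows that $\partial\log f_v(y)/\partial v$ is then bounded by $CV(y)$. If $y$ is not a knot, this gradient tends to $k(y)$ as $v\to0$.

Let $|v|,|v'|\le C\delta$. Consider the set of $y$ for which $e$ equals a knot somewhere on the segment from $v'$ to $v$. This set is a finite union of intervals of total length at most $C|v-v'|$, inside a fixed bounded interval. On it, $|f_v-f_{v'}|\le C\delta f$ by \eqref{ratio}. Off it, $f_v-f_{v'}$ is the integral of the gradient along the segment.

The joint density of the outcomes and $\alpha$, given $W$, is $q_\theta=\prod_t\sigma_t^{-1}f_{v_t}(e_t)$, with $v_t=(\theta-\theta^0)^\T\xi_t/\sigma_t$. Put $\tilde q_\theta=q_\theta/\int q_{\theta^0}\,d\alpha$. By \eqref{ratio},
\begin{equation}\label{sandwich}
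p_0\exp(-C\delta\bar V)\le\tilde q_\theta\le p_0\exp(C\delta\bar V).
\end{equation}
Changing the factors of $q_\theta$ one at a time gives, for small $\delta$,
\begin{equation}\label{tele}
|\tilde q_\theta-\tilde q_{\theta'}-p_0s_\Delta|\le p_0\bigl\{|\Delta|\,\bar\epsilon_\delta+C\delta\exp(\bar V/16)\,I(\alpha\in\mathcal D)\bigr\}.
\end{equation}
Here $\mathcal D$ has length at most $C|\Delta|$. The function $\bar\epsilon_\delta$ does not depend on $\theta$ or $\theta'$, is bounded by $C\exp(\bar V/8)$, and tends to zero for almost every $\alpha$.

As a function of $\alpha$, $p_0$ is proportional to $\exp(-\bar V)$, and $|\partial\bar V/\partial\alpha|\le C\bar V$. An integrable function is bounded by the integral of its absolute derivative, so
\begin{equation}\label{sup}
\sup_\alpha p_0\exp(\bar V/16)\le C\,P\{\bar V\exp(\bar V/16)\}\le CZ .
\end{equation}
The integral of \eqref{tele} is thus at most $|\Delta|(P\bar\epsilon_\delta+C\delta Z)$. The factor in parentheses is bounded by $CZ$ and tends to zero by dominated convergence. In particular, $\|\tilde q_\theta-\tilde q_{\theta'}\|_1\le CZ|\Delta|$.

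Let $I_\theta=\int\tilde q_\theta\,d\alpha$. By \eqref{sandwich} and Jensen's inequality, $I_\theta\ge1/Z$, and $I_\theta\to1$ as $\theta\to\theta^0$. Since $p_\theta=\tilde q_\theta/I_\theta$, (a) follows from \eqref{sandwich} and \eqref{sup}. Claims (b) and (c) follow from the identity
\[
p_\theta-p_{\theta'}=I_\theta^{-1}\bigl\{(\tilde q_\theta-\tilde q_{\theta'})-p_{\theta'}(I_\theta-I_{\theta'})\bigr\},
\]
in which $I_\theta-I_{\theta'}=Ps_\Delta+o(|\Delta|)$.
\end{proof}

\paragraph{Part 3: The population map.}
Put $\vartheta^0=\theta^0\Gamma$. A subgradient of the loss of one completed observation is
\[
g(\vartheta,\theta)=-\sum_{t=0}^Th_t(W,\theta)\,\xi_t\int\{u-I(r_t\le\xi_t^\T\vartheta a(u))\}a(u)^\T\omega(du).
\]
It is bounded. Let $\Psi(\vartheta,\theta;O)=\int g(\vartheta,\theta)p_\theta\,d\alpha$ and $G=\Ep\Psi$. Then $G(\cdot,\theta)$ is the gradient of the convex population loss, and $G(\vartheta^0,\theta^0)=0$.

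The function $\Psi$ depends on the posterior only through $F_t(y,\theta)=\int I(r_t\le y)p_\theta\,d\alpha$. By Lemma \ref{lem:post}(a)--(b), $F_t$ is Lipschitz with constant $CZ^2$. It is strictly differentiable at each point $(y,\theta^0)$: use (a) for the increment in $y$ and (c) for the increment in $\theta$. Since $\int|a|^2d\omega<\infty$, $\Psi$ is Lipschitz with constant $CZ^2$. Dominated convergence, first in $u$ and then in $O$, shows that $G$ is strictly differentiable at $(\vartheta^0,\theta^0)$.

Write $g^0=g(\vartheta^0,\theta^0)$. The derivative of $G$ is
\begin{equation}\label{DG}
(v,\Delta)\mapsto AvH+\Ep[g^0(s_\Delta-Ps_\Delta)].
\end{equation}
Differentiating the weights contributes nothing, because $u-I(e_t\le Q(u))$ has mean zero given $W$.

The matrices $A$ and $H$ are positive definite. By the implicit function theorem for strictly differentiable maps, $G(\cdot,\theta)$ has a unique zero $\vartheta(\theta)$ near $\vartheta^0$, and $\vartheta(\cdot)$ is strictly differentiable at $\theta^0$. By convexity, $\vartheta(\theta)$ is the unique minimizer of the population loss. Since $\vartheta^0\Lambda(\theta)=\theta^0$,
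\[
\M(\theta)=\theta^0+R[\{\vartheta(\theta)-\vartheta^0\}\Lambda(\theta)].
\]
Finally, $\psi=-A^{-1}g^0H^{-1}\Lambda$. Hence \eqref{DG} shows that the derivative of $\M$ is $J$. This proves (ii).

\paragraph{Part 4: The sample iteration.}
Let $\NN$ be a small closed neighborhood of $\theta^0$. Let $\FF_j$ be generated by the data, the starting value and the draws that produced $\theta^{(j)}$. Put $w_j=\sqrt N(\theta^{(j)}-\theta^0)$.

\begin{lemma}\label{lem:sample}
(a) There are a constant $c_0>0$ and nonnegative variables $D_N=O_P(1)$ and $D_{Nj}$, with $\Ep D_{Nj}^2\le C$ for all $N$ and $j$, such that
\[
\sqrt N\,|\theta^{(j+1)}-\M(\theta^{(j)})|\le C(D_N+D_{Nj})
\]
whenever $\theta^{(0)},\ldots,\theta^{(j)}\in\NN$ and $D_N+D_{Nj}\le c_0\sqrt N$.

(b) Let $j$ be nonrandom, possibly depending on $N$. If $w_j=O_P(1)$, then
\[
w_{j+1}=Jw_j+\eta_N+\nu_{Nj}+o_P(1),\qquad \eta_N=N^{-1/2}\sum_{i=1}^NR(P\psi)(O_i).
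\]
Here $\nu_{Nj}$ is $\FF_{j+1}$-measurable, and its conditional law given $\FF_j$ converges weakly, in probability, to the law of $\nu_0$.
\end{lemma}

\begin{proof}
Let $\hat G_j(\vartheta)$ be the average of $g(\vartheta,\theta^{(j)})$ over the completed sample, and let $\bar G=N^{-1}\sum_i\Psi(\cdot,\cdot\,;O_i)$. Then $\Ep[\hat G_j(\vartheta)\mid\FF_j]=\bar G(\vartheta,\theta^{(j)})$. With suprema over a fixed neighborhood of $(\vartheta^0,\theta^0)$, define
\[
D_N=\sqrt N\sup_{\vartheta,\theta}|\bar G-G|,\qquad D_{Nj}=\sqrt N\sup_\vartheta|\hat G_j(\vartheta)-\bar G(\vartheta,\theta^{(j)})|,
\]
and set $D_{Nj}=0$ once the iterates have left $\NN$.

A class of functions that is Lipschitz in a bounded Euclidean parameter, with a square-integrable Lipschitz constant, is Donsker \citep[Example 19.7]{vdv}. This applies to $\Psi$, because $\Ep Z^4<\infty$. So $D_N=O_P(1)$, and $\sqrt N(\bar G-G)$ is stochastically equicontinuous.

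Next, for independent variables $r_i$, fixed vectors $\xi_i$ and fixed numbers $|\kappa_i|\le1$,
\[
\Ep\sup_v\Bigl|\sum_{i=1}^N\kappa_i\{I(r_i\le\xi_i^\T v)-\Pr(r_i\le\xi_i^\T v)\}\Bigr|^2\le CN,
\]
where $C$ depends only on the dimension. This is the maximal inequality for half-spaces. It follows from symmetrization and chaining, and does not require identical distributions \citep[Sections 2.2, 2.3 and 2.6]{vw}. Apply it conditionally on $\FF_j$, for each $t$, $m$ and $u$, and use Minkowski's inequality. The result is $\Ep D_{Nj}^2\le C$.

By \eqref{DG} and strict differentiability, $\langle G(\vartheta(\theta)+v,\theta),v\rangle\ge|v|^2/C$ for $\theta\in\NN$ and $v$ in a fixed small ball. Therefore $\langle\hat G_j(\vartheta(\theta^{(j)})+v),v\rangle>0$ for all $v$ in that ball with $|v|>C(D_N+D_{Nj})/\sqrt N$. If $c_0$ is small, convexity places every minimizer of \eqref{loss} within this distance of $\vartheta(\theta^{(j)})$. This proves (a).

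For (b), put $X(v)=\sqrt N\{\hat G_j-\bar G(\cdot,\theta^{(j)})\}(\vartheta^0+v/\sqrt N)$. Equicontinuity and \eqref{DG} give, uniformly over bounded $v$,
\[
\sqrt N\hat G_j(\vartheta^0+v/\sqrt N)=AvH+\Ep[g^0(s_\Delta-Ps_\Delta)]\big|_{\Delta=w_j}+\sqrt N\bar G(\vartheta^0,\theta^0)+X(v)+o_P(1).
\]
By Lemma \ref{lem:post}(a) and the boundedness of $g$,
\[
\Ep[|X(v)-X(0)|^2\mid\FF_j]\le C|v|N^{-3/2}\sum_iZ(O_i)^2=o_P(1).
\]
Given $\FF_j$, $X(0)$ is a normalized sum of bounded, independent, centered terms. By Lemma \ref{lem:post}(b) and the law of large numbers, its conditional variance tends in probability to $M^{-1}\var(g^0-Pg^0)$. It is therefore conditionally asymptotically normal, by Lindeberg's theorem.

Integrate the expansion along the segment from $0$ to $v$. For each fixed $v$, $N$ times the increment of \eqref{loss} equals $\frac12\langle AvH,v\rangle+\langle X^*,v\rangle+o_P(1)$, where
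\[
X^*=\Ep[g^0(s_\Delta-Ps_\Delta)]\big|_{\Delta=w_j}+\sqrt N\bar G(\vartheta^0,\theta^0)+X(0)=O_P(1).
\]
When random convex functions have such a pointwise expansion, with a positive definite quadratic term and a tight linear term, their minimizers differ by $o_P(1)$ from the minimizer of the quadratic \citep[Basic Corollary]{hp}. Thus $\sqrt N(\hat\vartheta-\vartheta^0)=-A^{-1}X^*H^{-1}+o_P(1)$. This gives (b), with $\nu_{Nj}=-R[A^{-1}X(0)H^{-1}\Lambda]$.
\end{proof}

\medskip
Lemma \ref{lem:sample}(b) can be applied any fixed number of times in succession. Successive conditioning in the characteristic function shows that $\nu_{Nj},\nu_{N,j+1},\ldots$ are asymptotically independent of each other and of $(w_j,\eta_N)$.

\paragraph{Part 5: The case $\varrho(J)<1$.}
Choose a norm $\|\cdot\|$ in which $\|J\|<\varrho_0$ for some $\varrho_0<1$. By (ii), $\|\M(\theta)-\theta^0\|\le\varrho_0\|\theta-\theta^0\|$ on a small closed ball $\NN$ of this norm. This gives the statement about $\M$.

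For any $\epsilon>0$, the probability that $D_N+D_{Nj}>\epsilon\sqrt N$ for some $j\le j_N$ is at most $o(1)+Cj_N/(\epsilon^2N)=o(1)$. Take $\epsilon$ small. Outside this event, Lemma \ref{lem:sample}(a) keeps the iterates in $\NN$ and gives
\[
\|w_j\|\le C\varrho_0^j\sqrt N+C\sum_{l<j}\varrho_0^{j-1-l}(D_N+D_{Nl}),\qquad j\le j_N .
\]
Let $C_0=1/\log(1/\varrho_0)$. Then $w_{j_N-l}$ is asymptotically tight for each fixed $l$, with a bound that does not depend on $l$. Lemma \ref{lem:sample}(b) gives
\[
w_{j_N}=J^lw_{j_N-l}+\sum_{m=0}^{l-1}J^m(\eta_N+\nu_{N,j_N-1-m})+o_P(1).
\]
By the central limit theorem, $\eta_N\to_d\eta$. Letting first $N\to\infty$ and then $l\to\infty$ proves (iii).

\paragraph{Part 6: The case $\varrho(J)>1$.}
We use the invariant cone argument from the theory of stable manifolds. Split $\Theta=\Theta_+\oplus\Theta_-$ into $J$-invariant subspaces, where $\Theta_+$ corresponds to the eigenvalues of modulus $\varrho(J)$. Choose $1<\varrho_1<\varrho_2<\varrho_3<\varrho(J)$, with $\varrho_1$ larger than the modulus of every other eigenvalue. The two components of a vector $v$ can be given norms $|v|_+$ and $|v|_-$ such that
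\[
|Jv|_+\ge\varrho_3|v|_+,\qquad |Jv|_-\le\varrho_1|v|_- .
\]
The function $\Phi(v)=|v|_+-|v|_-$ is Lipschitz and positively homogeneous. By (ii), if the closed ball $\NN$ is small enough,
\begin{equation}\label{cone}
\Phi(\M(\theta)-\M(\theta'))\ge\varrho_2\,\Phi(\theta-\theta')\qquad(\theta,\theta'\in\NN).
\end{equation}

\medskip\noindent\underline{1. The population iteration.}
If the orbits of $\theta$ and $\theta'$ both stay in $\NN$, then \eqref{cone} forces $\Phi(\theta-\theta')\le0$. The set of such points is closed, and it meets each translate of $\Theta_+$ at most once. By Fubini's theorem it has measure zero.

\medskip\noindent\underline{2. The first iterations.}
Let $w_0=O_P(1)$. We claim that, for every $y>0$,
\begin{equation}\label{kick}
\lim_{j\to\infty}\limsup_{N\to\infty}\Pr(\Phi(w_j)\le y)=0 .
\end{equation}
By Lemma \ref{lem:sample}(b), every subsequential limit in distribution of $w_j$ has the form
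\[
w_j^*=J^jw_0^*+\sum_{l<j}J^{j-1-l}(\eta+\nu_l),
\]
where the $\nu_l$ are independent of each other and of $(w_0^*,\eta)$. The possible laws of $w_0^*$ form a tight family. Hence $|w_j^*|_-=O_P(\varrho_1^j)$, uniformly over the limits.

Let $\ell$ be a nonzero complex-valued linear functional with $\ell J=\zeta\ell$ and $|\zeta|=\varrho(J)$. It vanishes on $\Theta_-$, so $|\ell(v)|\le C|v|_+$. The normal variable $\ell(\nu_0)$ is not degenerate at zero. Otherwise $\ell(R(\psi-P\psi))=0$ almost surely, and \eqref{J} would give $\ell J=0$.

Now $\ell(w_j^*)$ is the sum of $\zeta^{j-1}\ell(\nu_0)$ and an independent variable. Therefore
\[
\Pr(|w_j^*|_+\le\varrho_3^j)\le C\{\varrho_3/\varrho(J)\}^j .
\]
Since $\varrho_3>\varrho_1>1$, this proves \eqref{kick}.

Under a stationary distribution, $w_j$ has the same law as $w_0$ for every $j$. By \eqref{kick}, this is incompatible with $w_0=O_P(1)$. This proves the last statement of (iv).

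\medskip\noindent\underline{3. Exit from the neighborhood.}
Fix $j$, a large $y$ and a small $\epsilon>0$. Consider the event
\[
\Phi(w_j)>y,\qquad D_N\le\epsilon y,\qquad D_{N,j+l}\le\epsilon y\varrho_2^{l/2}\quad\text{for all }l\ge0 .
\]
By Chebyshev's inequality, its complement has probability at most
\begin{equation}\label{fail}
\Pr(\Phi(w_j)\le y)+\Pr(D_N>\epsilon y)+C(\epsilon y)^{-2}\sum_{l\ge0}\varrho_2^{-l}.
\end{equation}
Let $l_N=\lceil\log N/(2\log\varrho_2)\rceil$. Suppose that the event occurs and that the iterates stay in $\NN$ up to time $j+l_N$. For $l\le l_N$ we have $D_N+D_{N,j+l}=O(N^{1/4})$, so Lemma \ref{lem:sample}(a) applies when $N$ is large. Together with \eqref{cone}, it gives
\[
\Phi(w_{j+l+1})\ge\varrho_2\Phi(w_{j+l})-C\epsilon y\varrho_2^{l/2}.
\]
Choose $\epsilon$ so that $C\epsilon\sum_{l\ge0}\varrho_2^{-l/2}\le1/2$; this choice does not depend on $y$. Then
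\[
\Phi(w_{j+l_N})\ge y\varrho_2^{l_N}/2\ge y\sqrt N/2 .
\]
For large $y$ this is impossible when $\theta^{(j+l_N)}\in\NN$. So, on the event, the iterates leave $\NN$ by time $j+l_N$, which is at most $\log N/\log\varrho_2$ for large $N$. By \eqref{kick}, the upper limit of \eqref{fail} can be made arbitrarily small by choosing first $y$ and then $j$ large. This proves (iv). \ \rule{0.5em}{0.5em}

\section*{Appendix B - Proof of Theorem \ref{thm:div}}

Let $\Delta$ have only two nonzero rows: $v^\T$ for the regressor $Sc_t$, and $d^\T$ for the regressor $S$ in $z$. Such matrices belong to $\Theta$. Their score is $s_\Delta=S\tilde s$, where
\[
\tilde s=\frac{d^\T k(e_0)}{\sigma_0}+\sum_{t=1}^T\frac{c_t\,v^\T k(e_t)}{\sigma_t}.
\]
On functions of $(e_0,\ldots,e_T)$, the operator $P$ is conditional expectation given $(\sigma_0e_0+\sigma_te_t)_{t\ge1}$, so it does not involve $S$. Since $\Ep S=0$ and $S^2=1$, the matrix $A$ has no off-diagonal entries in the two rows considered. For the same reason, $\Ep[\psi(s_\Delta-Ps_\Delta)]$ vanishes outside these rows. Thus $J$ maps $(v,d)$ to $(v_+,d_+)$, where
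\begin{equation}\label{block}
v_+=\frac{\Ep\bigl[\sum_{t=1}^Th_tc_t\chi(e_t)\,(\tilde s-P\tilde s)\bigr]}{\sum_{t=1}^Th_tc_t^2/\sigma_t},\qquad
d_+=\sigma_0\,\Ep[\chi(e_0)(\tilde s-P\tilde s)].
\end{equation}
Let $\iota$ be the first unit vector of $\mathbb R^K$. The first component of $k$ is $k_1=-f'/f$, and \eqref{chik} gives $\Ep[\chi(e)k_1(e)]=\iota$.

\paragraph{Part 1: Normal errors.}
Here $k_1(e)=e$. Put $\Pi=\sum_{t=0}^T\sigma_t^{-2}$; unmarked sums below run over $t=1,\ldots,T$. The formula for a normal posterior mean gives
\[
\alpha-P\alpha=\Pi^{-1}\Bigl(\frac{e_0}{\sigma_0}-\sum\frac{e_t}{\sigma_t}\Bigr).
\]
Also $e_0-Pe_0=(\alpha-P\alpha)/\sigma_0$, and $e_t-Pe_t=-(\alpha-P\alpha)/\sigma_t$ for $t\ge1$. Take $v=v_1\iota$ and $d=d_1\iota$. Then
\[
\tilde s-P\tilde s=\tau(\alpha-P\alpha),\qquad \tau=\frac{d_1}{\sigma_0^2}-v_1\sum\frac{c_t}{\sigma_t^2}.
\]
Substituting in \eqref{block}, and using $h_t/\sigma_t=g_t/\sigma_t^2$, we obtain
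\[
v_+=-\frac{\tau}{\Pi}\,\frac{\Ep_\pi(g_tc_t)}{\Ep_\pi(g_tc_t^2)}\,\iota,\qquad d_+=\frac{\tau}{\Pi}\,\iota .
\]
Hence $(v_1,d_1)=(-\Ep_\pi(g_tc_t)/\Ep_\pi(g_tc_t^2),\,1)$ defines an eigenvector. Its eigenvalue is
\[
\frac{\tau}{\Pi}=\frac1\Pi\Bigl\{\sigma_0^{-2}+\frac{\Ep_\pi(c_t)\,\Ep_\pi(g_tc_t)}{\Ep_\pi(g_tc_t^2)}\sum\sigma_t^{-2}\Bigr\},
\]
which equals \eqref{eig}.

If $c_t=g_t^{-p}$ with $0<p<1$, then $c_t$ is a strictly decreasing function of $g_t$, and $g_tc_t$ is a strictly increasing one. Their covariance is negative unless $g_t$ is constant. If $g_t$ is not constant, then neither is $\sigma_t$ nor $c_t$, so Assumption \ref{ass}(ii) holds. This proves (i).

\paragraph{Part 2: General errors.}
Let $n\to\infty$ and put $\kappa=n^{2/3}$. The denominator in \eqref{block} is $1+n\cdot n^{-1/3}/\kappa=2$. We need three approximations in $L^2$.

First, the terms of $\tilde s$ with $t\ge2$ are independent and centered. Their sum has norm $O(n^{1/2}n^{-1/6}/\kappa)=O(n^{-1/3})$. So
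\begin{equation}\label{ap1}
\tilde s=d^\T k(e_0)+v^\T k(e_1)+o(1).
\end{equation}

Second, $e_t+e_0/\kappa$ is a function of $O$ for $t\ge2$. Consider
\[
X_n=\frac{\kappa}{n}\sum_{t=2}^T\{\chi(e_t)-\chi(e_t+e_0/\kappa)\}.
\]
Its conditional mean given $e_0$ is $\kappa\int\chi(e)\{f(e)-f(e-e_0/\kappa)\}\,de$. Since $\chi$ is bounded and $f'$ is integrable, this mean is bounded by $C|e_0|$ and converges to $e_0\int\chi f'=-e_0\iota$. Since $\chi$ has bounded variation and $f$ is bounded, $\Ep|\chi(e)-\chi(e+y)|^2\le C|y|$. The conditional variance of $X_n$ is therefore at most $C|e_0|\kappa/n$. Hence $X_n=-e_0\iota+o(1)$ in $L^2$, and
\begin{equation}\label{ap2}
n^{-1/6}(I-P)\sum_{t=1}^Tc_t\chi(e_t)=(I-P)\{n^{-1/6}\chi(e_1)+X_n\}=-\iota\,(e_0-Pe_0)+o(1).
\end{equation}

Third, put $\bar e=(e_0-e_1)/2$. The sum $e_0+e_1$ is a function of $O$, so $e_0-Pe_0=\bar e-P\bar e$. By symmetry, $\Ep(\bar e\mid e_0+e_1)=0$. Given $(e_0,e_1)$, the variables $e_t+e_0/\kappa$, $t\ge2$, are independent with density $f(\cdot-e_0/\kappa)$. We have
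\[
\int\{f^{1/2}(e-y)-f^{1/2}(e)\}^2de\le y^2\,\Ep k_1(e)^2/4 ,
\]
so their joint law is within total variation distance $C|e_0|\sqrt n/\kappa=C|e_0|n^{-1/6}$ of a law that does not depend on $(e_0,e_1)$. For every function $\phi(O)$ with $|\phi|\le1$, it follows that
\[
|\Ep(\bar e\,\phi)|\le\Ep\bigl[|\bar e|\min(2,C|e_0|n^{-1/6})\bigr]\to0 .
\]
Thus $P\bar e\to0$ in $L^1$. The variables $(P\bar e)^2\le P(\bar e^2)$ are uniformly integrable, so the convergence also holds in $L^2$:
\begin{equation}\label{ap3}
e_0-Pe_0=(e_0-e_1)/2+o(1).
\end{equation}

The operator $I-P$ is self-adjoint, and integration by parts gives $\Ep[e\,k(e)]=\Ep B(e)$. Inserting \eqref{ap1}--\eqref{ap3} in \eqref{block} yields
\[
n^{-1/6}v_+\to\frac{\iota}{4}\,\Ep\bigl[(e_1-e_0)\{d^\T k(e_0)+v^\T k(e_1)\}\bigr]=\frac{\iota}{4}\,(v-d)^\T\Ep B(e),
\qquad n^{-1/6}d_+\to0 .
\]
The limit is a linear map of rank one. Since $B_1=1$, its nonzero eigenvalue is $1/4$, and this eigenvalue is simple. For large $n$, the rescaled map \eqref{block} therefore has exactly one eigenvalue near $1/4$. That eigenvalue is real, because the map is real. This proves (ii). \ \rule{0.5em}{0.5em}

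\section*{Appendix C - Proof of Theorem \ref{thm:fix}}

At $\theta^0$ the weights \eqref{weights} are proportional to $1/\sigma_t$, and $\bar\xi^\T\theta^0b'(u_l)$ is proportional to $1/f(Q(u_l))$. The constants of proportionality cancel in $\psi$ and $\Lambda$, so we take them to be one.

Let $y(e)$ be the vector with entries $\{u_l-I(e\le Q(u_l))\}/f(Q(u_l))$. Then $\chi=\Lambda^\T y$, $\Ep(yy^\T)=\Sigma$ and $\Ep(ky^\T)=\Gamma$. The $L^2$ projection of $k$ on the span of the entries of $y$ is $k_L=\Gamma\Sigma^{-1}y$, and \eqref{pool} gives
\[
\Ep(k_Lk_L^\T)=\Gamma\Sigma^{-1}\Gamma^\T,\qquad \chi=\{\Ep(k_Lk_L^\T)\}^{-1}k_L .
\]
The entries of $y$ span the centered step functions on the grid. Hence $k_L\to k$ in $L^2$.

The matrix $\mathcal I=\Ep(kk^\T)$ is nonsingular. Indeed, if $v^\T k=0$, the integrable function $v^\T Bf$ is constant, hence zero, and so $v=0$. For large $L$, therefore, $\Lambda(\theta)$ is well defined and smooth near $\theta^0$, and Assumption \ref{ass}(v) holds. Moreover, $\psi$ converges in $L^2$ to
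\[
\psi_\infty=A^{-1}\sum_{t=0}^T\frac{\xi_tk(e_t)^\T}{\sigma_t}\,\mathcal I^{-1},\qquad A=\Ep\sum_{t=0}^T\frac{\xi_t\xi_t^\T}{\sigma_t^2}.
\]

On the space of all matrices $\Delta$, without the normalization, use the inner product
\[
\langle\Delta_1,\Delta_2\rangle_c=\Ep(s_{\Delta_1}s_{\Delta_2})=\tr(\Delta_2^\T A\Delta_1\mathcal I).
\]
Then $\langle\psi_\infty,\Delta\rangle_c=s_\Delta$. The map $J_\infty\Delta=\Ep[\psi_\infty(s_\Delta-Ps_\Delta)]$ therefore satisfies
\[
\langle J_\infty\Delta_1,\Delta_2\rangle_c=\Ep[(s_{\Delta_1}-Ps_{\Delta_1})(s_{\Delta_2}-Ps_{\Delta_2})].
\]
This is the missing-information matrix of likelihood-based EM \citep{dlr}. It is self-adjoint with eigenvalues in $[0,1]$, and its eigenspace for the eigenvalue one is $\{\Delta:Ps_\Delta=0\}$.

By Part 1 of Appendix A, this eigenspace is contained in the span of $\Delta_*$. It equals that span, because $s_{\Delta_*}=\partial\log p_0/\partial\alpha$ has conditional mean zero. The restriction of $RJ_\infty$ to $\Theta$ represents the action of $J_\infty$ on the quotient by $\Delta_*$, so its eigenvalues lie in $[0,1)$. Finally, $J$ converges to this restriction as $L\to\infty$, and the spectral radius is continuous. Hence $\varrho(J)<1$ for all large $L$. \ \rule{0.5em}{0.5em}

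\end{document}
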